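\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Semisimple subalgebras and homomorphisms of Kac--Moody algebras}
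\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semisimple subalgebras of a semisimple Lie algebra can be classified by means of roots and Weyl orbits because their action on the ambient algebra integrates to a group. In a Kac--Moody algebra this fails already for $\sll_2$. We show that $\sll_2$ is responsible for all such failures. If a Lie algebra has no subalgebra of codimension one, then every homomorphism from it to a symmetrizable Kac--Moody algebra $\g$ takes locally finite elements to locally finite elements. As a consequence, the semisimple subalgebras of $\g$ without ideals of type $A_1$ form finitely many conjugacy classes, and these classes and their partial order are determined by the subdiagrams of finite type. Moreover, every homomorphism from a derived Kac--Moody algebra without components $A_1$ and $A_1^{(1)}$ to $\g$ integrates to the Kac--Moody groups and is conjugate to one that respects Cartan subalgebras. Both exceptions are necessary.
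\end{abstract}

\tableofcontents

\section{Introduction}

The semisimple subalgebras of a complex semisimple Lie algebra were classified by Malcev \cite{Mal44} and Dynkin \cite{Dyn52}. They form finitely many conjugacy classes, partially ordered by inclusion. The classification is built on regular subalgebras, that is, on subsystems of the root system. Dynkin and Minchenko \cite{DM10} gave a diagrammatic description of the Weyl orbits of these subsystems, and of the order between the orbits, in types $ADE$. The passage from subalgebras to roots depends on a fact that costs nothing in finite dimensions: a homomorphism of semisimple Lie algebras integrates to groups, and some conjugate of it maps a given Cartan subalgebra into a given Cartan subalgebra.

Now let $\g$ be the complex Kac--Moody algebra of a symmetrizable generalized Cartan matrix $A$. Its regular subalgebras can again be studied through roots, and there are conjugacy theorems for subalgebras that act locally finitely on $\g$. An arbitrary semisimple subalgebra comes with neither property. Its elements are merely finite sums of root vectors, possibly imaginary, and need not have exponentials. In fact every $\g$ of indefinite type contains infinitely many pairwise non-conjugate copies of $\sll_2$. As far as we know, it has not been decided even whether a copy of $\sll_3$ in $E_{10}$ must act locally finitely.

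In this paper we prove that nothing of the kind happens beyond rank one. The main result, Theorem \ref{thm_finite}, is the following. \emph{If a Lie algebra $\kk$ has no subalgebra of codimension one, then every homomorphism $\kk\to\g$ takes $\ad$-locally finite elements of $\kk$ to $\ad$-locally finite elements of $\g$.} No grading, finiteness or integrability is assumed for $\kk$ or for the homomorphism.

The first consequence extends Dynkin's classification to $\g$. \emph{Every finite-dimensional semisimple subalgebra without ideals of type $A_1$ is conjugate into the subalgebra defined by a subdiagram of finite type} (Theorem \ref{thm_semisimple}). Such subalgebras form finitely many conjugacy classes, and we describe these classes and their order in terms of the finite-dimensional theory and the Weyl group. For instance, a simple Lie algebra of rank at least two embeds into $E_{10}$ if and only if it embeds into $A_9$, $D_9$ or $E_8$.

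The second consequence is a form of Lie's second theorem. \emph{If a generalized Cartan matrix $B$ has no component of type $A_1$ or $A_1^{(1)}$, then every homomorphism $\g'(B)\to\g$ integrates to the Kac--Moody groups and is conjugate to a homomorphism compatible with the Cartan subalgebras and the Weyl groups} (Theorem \ref{thm_hom}).

The proof studies leading terms. If a finite-dimensional subalgebra $\s$ lies in no parabolic subalgebra of finite type, we choose a conjugate of $\s$ and a grading of $\g$ which minimize a certain function. The leading terms of $\s$ are then semistable, so they degenerate to a tuple that satisfies a moment map equation. In the indefinite case, positivity of the contravariant form shows that such a tuple commutes with at most one line in positive degrees. This line produces a subalgebra of codimension one.

We do not classify the copies of $\sll_2$ that fail to act locally finitely. For an infinite-dimensional source we reduce the homomorphisms to graded ones but do not list them. Symmetrizability of $A$ is used in an essential way, whereas $B$ may be arbitrary.

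\subsection{Organization of the paper}

In Section 2 we construct the optimal grading and the balanced degeneration of the leading terms. In Section 3 we bound the centralizer of a balanced tuple and deduce the Codimension Lemma, on which the rest depends. Section 4 contains the classification theorems, the description of conjugacy classes and the order between them. Notation and the facts quoted from the literature are collected in the Appendix.

\subsection{Historical notes}

Dynkin's $\Pi$-systems were carried over to Kac--Moody algebras by Morita \cite{Mor89} and Naito \cite{Nai92}. Later work on the corresponding regular subalgebras includes \cite{FN04}, \cite{CRRRV21} and \cite{RRV26}. The generators of these subalgebras are root vectors by definition.

The closest earlier results are the conjugacy theorems of Peterson and Kac \cite{PK83}, \cite{KP87}; see also \cite{KW92}. They assume that the subalgebra acts locally finitely, and the step from that assumption to a subdiagram of finite type is due to them. What is new here is that the assumption holds automatically. Caprace \cite{Cap09} studied abstract homomorphisms of Kac--Moody groups by means of their actions on buildings. In our problem no group is given at the outset. Nicolai and Olive \cite{NO01} studied the principal $\sll_2$ of a hyperbolic algebra, which is not integrable. Marquis \cite{Mar21} determined when brackets of root vectors vanish and applied this to graded subalgebras. Subsection 3.1 may be viewed as an analogue of this for elements that are not root vectors.

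Several ideas are borrowed. Positivity of the contravariant form is a theorem of Kac and Peterson \cite{KP84}. The search for an optimal grading is modeled on the minimal $K$-types of Moy and Prasad \cite{MP94}, and Lemma \ref{lem_balance} is the argument of Kempf and Ness \cite{KN79}. Restricted roots are used as in Kostant \cite{Kos10}. Lemma \ref{lem_lie} goes back to Lie's classification of transformation groups of the line.

\subsection{Basic examples}

\begin{example}\label{ex_imaginary}
Let $\alpha$ be a root with $(\alpha|\alpha)<0$. Choose $e\in\g_\alpha$ and $f\in\g_{-\alpha}$ with $(e|f)=2/(\alpha|\alpha)$. Then $e$, $h=[e,f]$, $f$ is an $\sll_2$-triple, and $(h|h)=4/(\alpha|\alpha)<0$. The number $(h|h)$ is a conjugacy invariant of the subalgebra, and it is positive for triples in a subalgebra $\g_J$ of finite type. Replacing $\alpha$ by its multiples, we get infinitely many classes, none of which meets such a $\g_J$.
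\end{example}

\begin{example}\label{ex_jordan}
Let $A$ be the symmetric matrix of size four with $a_{12}=-3$, $a_{13}=a_{34}=-1$ and no other bonds. Put
\[
e=e_1+e_2+[e_4,e_3],\qquad f=-2f_1-2f_2+f_3,\qquad h_0=-2(\alpha_1^\vee+\alpha_2^\vee).
\]
The simple roots take the values $2,2,2,0$ at $h_0$. We have $[e,f]=h_0+e_4$, and $e_4$ commutes with $e$, $f$ and $h_0$. So $e$, $h_0+e_4$, $f$ is an $\sll_2$-triple whose middle element is not $\ad$-diagonalizable. This homomorphism $\sll_2\to\g$ is not integrable, and no conjugate of it respects the Cartan subalgebras. Composing it with the evaluation map $\g'(A_1^{(1)})\to\sll_2$, we get the same failure for $A_1^{(1)}$.
\end{example}

\section{Optimal gradings}

In this section and in Subsection 3.1, $\s$ is a finite-dimensional subalgebra of $\g$, and $J\subset I$ is minimal among the subsets for which $\p_J^-$ contains a conjugate of $\s$. We assume that $\s\subset\p_J^-$ and that $J$ has a connected component $C$ of affine or indefinite type. We put $K=C\cup C^\perp$, so that $J\subset K$.

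\subsection{Degrees}

Let $E$ be the real span of the roots $\alpha_i$, $i\in C$. For $\lambda\in E^*$ we write $\lambda_i=\alpha_i(\lambda)$, and we set $\alpha_i(\lambda)=0$ for $i\notin C$. We call $\lambda$ \emph{dominant} if all $\lambda_i\ge0$, and then we put $Z(\lambda)=\{i\in C:\lambda_i=0\}$. Every $\lambda$ defines a grading $\g=\bigoplus_{d\in\R}\g^d$ in which $\g_\alpha$ has degree $\alpha(\lambda)$. The \emph{degree} of a nonzero vector, or of a finite-dimensional subspace, is the largest $d$ in which it has a nonzero component.

For $g\in G_C$, let $S(g)$ be the finite set of $\alpha\in\Delta_C^+$ such that some element of $g\s$ has a nonzero component in $\g_\alpha$. For dominant $\lambda$ put
\[
D(g,\lambda)=\max_{\alpha\in S(g)}\alpha(\lambda).
\]

\stat{2.1.A} \emph{We have $D(g,\lambda)\ge\max_i\lambda_i$. If $\lambda\ne0$, then $D(g,\lambda)$ is the degree of $g\s$, and the components of $g\s$ of positive degree lie in $\g_C$.}

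\smallskip
Indeed, $g\s\subset\p_J^-$, and every root of $\p_J^-$ of positive degree lies in $\Delta_C^+$. If no root of $S(g)$ involved $\alpha_i$, where $i\in C$, then $g\s$ would lie in $\p^-_{J\setminus\{i\}}$, contrary to the choice of $J$.

\subsection{A barrier function}

We shall minimize the degree while keeping $\lambda$ away from the faces of infinite type. To this end put
\[
\Theta(\lambda)=\sum_\alpha e^{-\alpha(\lambda)}\in(0,\infty],
\]
where $\alpha$ runs over the positive imaginary roots in $\Delta_C$, each counted once. This function on $E^*$ is convex, lower semicontinuous and, by Proposition \ref{A_imag}, $W_C$-invariant.

\stat{2.2.A} \emph{Let $\lambda$ be dominant and $Z=Z(\lambda)$. If $Z$ is not of finite type, then $\Theta(\lambda)=\infty$. If $Z$ is of finite type, then $\Theta$ is finite and smooth near $\lambda$, and its differential at $\lambda$ is $-\nu$, where}
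\[
\nu=\sum_\alpha e^{-\alpha(\lambda)}\alpha\in E .
\]

\begin{proof}
In the first case infinitely many terms are equal to $1$. If all $\lambda_i>0$, then the series is dominated by a product of geometric series. Suppose $Z$ is of finite type. A generic point near $\lambda$ is conjugate under the finite group $W_Z$ to a point with all coordinates positive. So $\Theta$ is finite on a dense subset of a ball around $\lambda$, and by convexity on the whole open ball. A series of exponentials with positive coefficients can be differentiated termwise in the interior of its domain of convergence.
\end{proof}

\stat{2.2.B} \emph{The vector $\nu$ has positive coefficients at all $\alpha_i$, $i\in C$, and $(\nu|\alpha_i)\le0$ for all $i\in I$. Equality holds for $i\in Z$, and the inequality is strict for $i\notin K$. If $C$ is indefinite, it is also strict for $i\in C\setminus Z$. If $C$ is affine, then $\nu$ is a multiple of $\delta$.}

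\begin{proof}
The statements on the coefficients and on the affine case follow from Proposition \ref{A_imag}. The statements for $i\notin C$ follow from positivity of the coefficients. For $i\in C$, pairing $\alpha$ with $s_i\alpha$ gives
\[
2(\nu|\alpha_i)=\sum_\alpha e^{-\alpha(\lambda)}\bigl(1-e^{\alpha(\alpha_i^\vee)\lambda_i}\bigr)(\alpha|\alpha_i).
\]
Every term is $\le0$, and it vanishes only if $\lambda_i=0$ or $(\alpha|\alpha_i)=0$. In the indefinite case some $\alpha$ has $(\alpha|\alpha_i)\ne0$.
\end{proof}

\begin{prop}\label{prop_min}
The function $D(g,\lambda)+\Theta(\lambda)$, where $g\in G_C$ and $\lambda$ is dominant, attains a finite minimum.
\end{prop}

\begin{proof}
Take a minimizing sequence $(g_n,\lambda^{(n)})$. By 2.1.A we may assume that $\lambda^{(n)}$ converges to some $\lambda$. By semicontinuity $\Theta(\lambda)<\infty$, so $Z(\lambda)$ is of finite type. The numbers $D(g_n,\lambda^{(n)})$ are bounded. Hence the roots in the sets $S(g_n)$ have bounded coefficients outside $Z(\lambda)$. By Proposition \ref{A_levi} there are only finitely many such roots, so we may assume that $S(g_n)$ does not depend on $n$. Then $(g_1,\lambda)$ is a point of minimum.
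\end{proof}

\subsection{Balanced leading terms}

We replace $\s$ by a $G_C$-conjugate so that the minimum is attained at $(1,\lambda)$, and we keep the notation $Z$, $\nu$ for this $\lambda$. The set $Z$ is of finite type. So $\lambda\ne0$, and the degree $r=D(1,\lambda)$ of $\s$ is positive. The spaces $\g_C^d=\g_C\cap\g^d$ are finite-dimensional and stable under $\lv_Z$ and $G_Z$.

Choose a basis of $\s$, and let $x=(x_1,\dots,x_m)$ be the tuple of the components of degree $r$ of its elements. We regard $x$ as a nonzero vector in the sum of $m$ copies of $\g_C^r$. Its \emph{weights} are the roots in which some $x_p$ has a nonzero component.

\begin{prop}\label{prop_hull}
For every $l\in G_Z$, the convex hull of the weights of $lx$ contains $\nu$.
\end{prop}

\begin{proof}
Otherwise there is a $\mu\in E^*$ with $\alpha(\mu)<\nu(\mu)$ for all weights $\alpha$ of $lx$. The vector $\nu$ is $W_Z$-invariant. Replacing $(l,\mu)$ by $(\dot wl,w\mu)$ with $w\in W_Z$, we may assume that $\mu_i\ge0$ for $i\in Z$. Then $\lambda+\varepsilon\mu$ is dominant for small $\varepsilon>0$, and
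\[
D(l,\lambda+\varepsilon\mu)=r+\varepsilon\max_\alpha\alpha(\mu),\qquad
\Theta(\lambda+\varepsilon\mu)=\Theta(\lambda)-\varepsilon\nu(\mu)+o(\varepsilon),
\]
the maximum being taken over the weights of $lx$. This contradicts minimality.
\end{proof}

\begin{defn}
A \emph{degeneration} of $x$ is a limit of tuples $c\exp(\ad h)\,lx$, where $c>0$, $h\in\h_\R$ and $l\in G_Z$. A tuple $z=(z_1,\dots,z_m)$ in $\g_C^r$ is \emph{balanced} if
\[
\sum_p[z_p,z_p^*]=\nu^\sharp .
\]
\end{defn}

A balanced tuple is nonzero because $\nu\ne0$.

\begin{lem}\label{lem_balance}
The tuple $x$ has a balanced degeneration.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the set of tuples $e^{-\nu(h)}\exp(\ad h)\,lx$, where $h\in\h_\R$ and $l\in G_Z$. Let $U$ be the maximal compact subgroup of the semisimple group $G_Z$ that preserves the Hermitian form. Since $\nu$ vanishes on $\h\cap\g_Z$, the Cartan decomposition of $G_Z$ shows that every element of $\mathcal O$ has the form $u_1e^{-\nu(h)}\exp(\ad h)\,u_2x$ with $u_1,u_2\in U$ and $h\in\h_\R$. Its squared norm is
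\[
\sum_\alpha e^{2(\alpha-\nu)(h)}\|(u_2x)_\alpha\|^2\ \ge\sum_{\alpha:\ \alpha(h)\ge\nu(h)}\|(u_2x)_\alpha\|^2 .
\]
The right side is positive by Proposition \ref{prop_hull}. Only finitely many ranges of summation occur, and $U$ is compact. Hence the norm is bounded away from zero on $\mathcal O$.

Let $z\ne0$ be a point of least norm in the closure of $\mathcal O$. Differentiating the norm at $z$, we get
\[
\sum_p\langle[v,z_p],z_p\rangle=0\quad(v\in\g_Z),\qquad
\sum_p\langle[h,z_p],z_p\rangle=\nu(h)\|z\|^2\quad(h\in\h_\R).
\]
We have $\langle[v,z_p],z_p\rangle=(v\,|\,[z_p,z_p^*])$. The element $\sum_p[z_p,z_p^*]$ lies in $\lv_Z$, where the invariant form is nondegenerate. So this element equals $\|z\|^2\nu^\sharp$, and $z/\|z\|$ is balanced.
\end{proof}

We fix a balanced degeneration $z$ of $x$. The dimension of the kernel of a linear map can only increase in a limit. Therefore:

\stat{2.3.A} \emph{Let $Y\subset\g$ be a finite-dimensional $\lv_Z$-submodule. The dimension of the space of $y\in Y$ commuting with all $x_p$ is at most the dimension of the space of $y\in Y$ commuting with all $z_p$.}

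\section{Centralizers and subalgebras of codimension one}

\subsection{The centralizer of a balanced tuple}

We write $\|y\|^2=\langle y,y\rangle$ for every $y\in\g$.\footnote{This number can be negative, but only if $y$ has a nonzero component in $\h$.} Since $\ad u^*$ is adjoint to $\ad u$,
\begin{equation}\label{eq_comm}
\|[u,y]\|^2=\|[u^*,y]\|^2-\langle[[u,u^*],y],y\rangle .
\end{equation}
We sum this over $u=z_p$. If $y=\sum_\beta y_\beta\in\n^+$ commutes with all $z_p$, then
\begin{equation}\label{eq_main}
\sum_p\|[z_p^*,y]\|^2-\sum_\beta(\nu|\beta)\|y_\beta\|^2=0 .
\end{equation}

The \emph{level} of a root is the sum of its coefficients at the $\alpha_i$ with $i\notin K$. It defines a second grading of $\g$, and $\p_K^-$ is the part of level $\le0$.

\stat{3.1.A} \emph{No nonzero vector that is homogeneous of positive level commutes with all $z_p$. If $C$ is indefinite, the same is true for nonzero vectors in $\g_C^d$, where $d>0$ and $d\ne r$.}

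\smallskip
In both cases $[z_p^*,y]$ has no component in $\h$, and $(\nu|\beta)<0$ for all roots $\beta$ occurring in $y$, by 2.2.B. So the left side of \eqref{eq_main} would be positive.

\medskip
It remains to treat degree $r$, where the indefinite part of the form enters. For the rest of this subsection $C$ is indefinite. Let $\bar\beta$ be the average of $\beta\in E$ over $W_Z$. It is the projection of $\beta$ to the orthogonal complement of the $\alpha_j$, $j\in Z$, along their span. If $\beta\in\Delta_C$ has degree $r$, we call $\bar\beta$ a \emph{restricted root}. For $y\in\g_C^r$ and a restricted root $a$, let $y_{[a]}$ be the sum of the components $y_\beta$ with $\bar\beta=a$.

\stat{3.1.B} \emph{We have $(\nu|a)<0$ for every restricted root $a$, and $(a|b)\le0$ for distinct restricted roots $a,b$.}

\begin{proof}
The first statement follows from 2.2.B. Let $\alpha,\beta$ be roots with $\bar\alpha=a$ and $\bar\beta=b$. The vector $\beta-\alpha$ has degree zero and does not lie in the span of the $\alpha_j$, $j\in Z$. So it is neither a root nor zero. For nonzero $u\in\g_\alpha$ and $y\in\g_\beta$, identity \eqref{eq_comm} gives
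\[
0\le\|[u,y]\|^2=-(\alpha|\beta)\|u\|^2\|y\|^2 .
\]
It remains to average $\alpha$ over $W_Z$.
\end{proof}

Put $m_a=\sum_p\|(z_p)_{[a]}\|^2$ and $\mathcal A=\{a:m_a>0\}$. The component in $\h$ of the equation defining a balanced tuple reads $\nu=\sum_{p,\alpha}\|(z_p)_\alpha\|^2\alpha$. After averaging it becomes
\begin{equation}\label{eq_nu}
\nu=\sum_{a\in\mathcal A}m_a\,a .
\end{equation}

\begin{lem}\label{lem_connected}
The set $\mathcal A$ is not a disjoint union of two nonempty mutually orthogonal subsets.
\end{lem}

\begin{proof}
Suppose $\mathcal A=\mathcal A_1\cup\mathcal A_2$ is such a partition. We use only \eqref{eq_nu} and the following properties of $\nu$: it is $W_Z$-invariant, its coefficients are positive, and $(\nu|\alpha_i)<0$ for $i\in C\setminus Z$. They survive a small change of the numbers $m_a$, so we may assume that these numbers are rational. Write $\nu=\nu_1+\nu_2$ according to the partition. Then $(\nu_1|a)=(\nu|a)<0$ for $a\in\mathcal A_1$, and similarly for $\nu_2$. In particular $(\nu_1|\nu_1)<0$ and $(\nu_2|\nu_2)<0$.

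Let $Q$ be the set of $\beta\in E$ all of whose $W_C$-conjugates have nonnegative coefficients. It is a closed convex $W_C$-invariant cone. By Proposition \ref{A_imag} it contains $\nu$ and the positive imaginary roots in $\Delta_C$. We claim that $\nu_1\in Q$.

Suppose $\beta\in Q$ is $W_Z$-invariant and $(\beta|a)\le(\nu|a)$ for all $a\in\mathcal A_1$. Let $a=\bar\alpha\in\mathcal A_1$. If $\alpha$ is imaginary, then $a\in Q$, and $\beta+ta\in Q$ for all $t\ge0$. If $\alpha$ is real, then $Q$ contains
\[
s_\alpha\beta=\beta+c\,\alpha,\qquad c=-\frac{2(\beta|a)}{(\alpha|\alpha)}\ge-\frac{2(\nu|a)}{(\alpha|\alpha)}>0 ,
\]
and hence its average $\beta+ca$. By convexity, $\beta+\varepsilon\nu_1\in Q$ for some $\varepsilon>0$ that does not depend on $\beta$. The vector $\beta+\varepsilon\nu_1$ satisfies the same conditions as $\beta$. Starting from $\beta=\nu$, we get $\nu+n\varepsilon\nu_1\in Q$ for all $n\ge0$. Therefore $\nu_1\in Q$, and likewise $\nu_2\in Q$.

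The vectors $\nu_1,\nu_2$ are rational, so the heights of their conjugates form a discrete set of nonnegative numbers. Among the simultaneous conjugates $(\xi_1,\xi_2)$ of $(\nu_1,\nu_2)$, choose one for which the height of $\xi_1$ is least and, subject to this, the height of $\xi_2$ is least. Then $(\xi_1|\alpha_i)\le0$ for all $i\in C$. Since $(\xi_1|\xi_2)=0$,
\begin{equation}\label{eq_orth}
(\xi_1|\alpha_j)=0\qquad\text{for }j\in\supp\xi_2 .
\end{equation}
For these $j$ the reflection $s_j$ fixes $\xi_1$, so $(\xi_2|\alpha_j)\le0$. For the other $j$ this inequality is automatic. Using $(\xi_1|\xi_2)=0$ again, we get $(\xi_2|\alpha_i)=0$ for $i\in\supp\xi_1$. Since $(\xi_2|\xi_2)<0$, the support of $\xi_1$ is not all of $C$.

As $C$ is connected, some $j\in C\setminus\supp\xi_1$ is adjacent to $\supp\xi_1$. Then $(\xi_1|\alpha_j)<0$, and $j\notin\supp\xi_2$ by \eqref{eq_orth}. But $\xi_1+\xi_2$ is conjugate to $\nu$, so all its coefficients are positive by Proposition \ref{A_imag}. This is a contradiction.
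\end{proof}

\begin{prop}\label{prop_line}
If $C$ is indefinite, then the elements of $\g_C^r$ commuting with all $z_p$ form a space of dimension at most one.
\end{prop}

\begin{proof}
Let $y\ne0$ be such an element. For each restricted root $a$, let $c_a\in\C^m$ have the coordinates $c_{a,p}=\langle y_{[a]},(z_p)_{[a]}\rangle$. Put $t_a=c_a/m_a$ for $a\in\mathcal A$, and $t_a=0$ otherwise.

The element $[z_p^*,y]$ lies in $\lv_Z$. This algebra is the orthogonal sum of its center and $\g_Z$, and the Hermitian form is positive definite on $\g_Z$. The central component of $[z_p^*,y]$ is $-\sum_ac_{a,p}\,a^\sharp$. Hence, by \eqref{eq_nu},
\begin{align*}
\sum_p\|[z_p^*,y]\|^2&\ \ge\ \sum_{a,b}m_am_b\,(a|b)\,\langle t_a,t_b\rangle\\
&\ =\ \sum_b(\nu|b)\,m_b|t_b|^2-\frac12\sum_{a\ne b}m_am_b\,(a|b)\,|t_a-t_b|^2 .
\end{align*}
Substituting this into \eqref{eq_main}, we obtain
\[
0\ \ge\ -\frac12\sum_{a\ne b}m_am_b\,(a|b)\,|t_a-t_b|^2-\sum_b(\nu|b)\bigl(\|y_{[b]}\|^2-m_b|t_b|^2\bigr).
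\]
The Cauchy--Schwarz inequality gives $m_b|t_b|^2\le\|y_{[b]}\|^2$. So by 3.1.B every term on the right, taken with its sign, is nonnegative. Thus all terms vanish.

By Lemma \ref{lem_connected}, the vectors $t_a$, $a\in\mathcal A$, have a common value $t$. Moreover $\|y_{[b]}\|^2=m_b|t|^2$ for all $b$, so $t\ne0$. Equality in the Cauchy--Schwarz inequality means that $(z_p)_{[b]}$ is a multiple of $y_{[b]}$ for every $b\in\mathcal A$. The factor is $\overline{t_p}/|t|^2$, where $t_p$ is the $p$-th coordinate of $t$, and it does not depend on $b$. For $b\notin\mathcal A$ both vectors vanish. So every $z_p$ is a multiple of $y$. Since some $z_p$ is nonzero, $y$ lies on the line spanned by it.
\end{proof}

By 2.3.A, statement 3.1.A and Proposition \ref{prop_line} remain true with $x$ in place of $z$.

\subsection{Codimension Lemma}

Let $\kappa$ be the largest number of components of indefinite type in a subset of $I$. A Lie algebra $\kk$ is \emph{perfect} if $\kk=[\kk,\kk]$.

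\begin{lem}[Codimension Lemma]\label{lem_codim}
Let $\kk$ be a perfect subalgebra of $\g$, and let $\s\subset\kk$ be a finite-dimensional subalgebra acting locally finitely on $\kk$. Fix a sign. Then there are subalgebras $\kk_1,\dots,\kk_n$ of codimension one in $\kk$, with $0\le n\le\kappa$, such that $\s\cap\kk_1\cap\dots\cap\kk_n$ lies in a parabolic subalgebra of finite type of that sign.
\end{lem}

\begin{proof}
The Chevalley involution interchanges the signs, so it suffices to treat the negative one. Choose $J$ as in Section 2. If $J$ is of finite type, take $n=0$. Otherwise let $C$ be a component of infinite type, and construct $\lambda$, $Z$, $r$, $x$, $z$ as above. Whenever $\s$ is conjugated, we conjugate $\kk$ along with it.

\smallskip
\emph{Step 1: $\kk\subset\p_K^-$.} Otherwise some finite-dimensional $\s$-stable subspace $M\subset\kk$ has a component of positive level. Let $M'$ be the space of its components of the highest level. Since $\s\subset\p_K^-$, the space $M'$ is stable under the components of level zero of the elements of $\s$. These have degree at most $r$, and the $x_p$ are among their components of degree $r$. So the components of $M'$ of the highest degree commute with all $x_p$. This contradicts 3.1.A, 2.3.A and Proposition \ref{A_levi}.

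Since $\kk$ is perfect, it lies in $[\p_K^-,\p_K^-]$. The image of this algebra in $\lv_K$ is $\g_C\oplus\g_{C^\perp}$. Projecting further, we get a homomorphism $\pi:\kk\to\g_C$ that does not change the components in the root spaces of $\g_C$. The algebra $\pi(\s)$ has degree $r$, and its components of degree $r$ are spanned by the $x_p$. The $x_p$ commute with each other because $2r>r$. Hence so do the $z_p$.

\smallskip
\emph{Step 2: $C$ is not affine.} Suppose it is. By Proposition \ref{A_affine}, the quotient $\bar\g$ of $\g_C$ by its center lies in $\mathfrak a\otimes\C[t,t^{-1}]$, where $\mathfrak a$ is a simple algebra of finite dimension $N$. Let $F$ be the algebraic closure of $\C(t)$, and let $\kk_F$ be the $F$-span of the image of $\kk$ in $\mathfrak a\otimes F$. It is a perfect finite-dimensional Lie algebra over $F$.

Let $u\in\s$. The space $\kk$ is spanned by generalized eigenvectors of $\ad u$, so the eigenvalues of $u$ on $\kk_F$ lie in $\C$. Since $\kk_F$ is perfect, its radical acts trivially on the composition factors of the $\kk_F$-module $\mathfrak a\otimes F$. The weights of a semisimple algebra are rational combinations of its roots. Hence the eigenvalues of $u$ on $\mathfrak a\otimes F$ also lie in $\C$.

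By the Cayley--Hamilton theorem, $\ad\pi(u)$ satisfies on $\bar\g$ a monic polynomial of degree $N$ with complex coefficients. Applying this relation to a homogeneous vector and taking the component of highest degree, we get $(\ad x_p)^N=0$ on $\bar\g$. This identity passes to degenerations, so $(\ad z_p)^N=0$ on $\bar\g$.

Now apply \eqref{eq_main} to $y=z_q$. Since $\nu$ is a multiple of $\delta$, we get $\sum_p\|[z_p^*,z_q]\|^2=0$. The Hermitian form is positive definite on $\bar\g$. Therefore $\ad z_q$ commutes on $\bar\g$ with its adjoint. A nilpotent operator with this property is zero. Since $\bar\g$ has trivial center and $z_q$ has positive degree, $z_q=0$ for all $q$. This is a contradiction.

\smallskip
\emph{Step 3: a subalgebra of codimension one.} Thus $C$ is indefinite. By Subsection 3.1, the $x_p$ span a line $\ell$, and every homogeneous element of $\g_C$ of positive degree that commutes with $\ell$ lies in $\ell$.

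Every $y\in\pi(\kk)$ belongs to a finite-dimensional $\pi(\s)$-stable subspace. The components of highest degree of this subspace commute with $\ell$. Hence no element of $\pi(\kk)$ has degree greater than $r$. Suppose $y\in\pi(\kk)$ has degree $d>0$. Its component of degree $d$ commutes with $\ell$, since otherwise $[\pi(\s),y]$ would have degree $r+d$. So $d=r$, and this component lies in $\ell$. It follows that
\[
\kk_C=\Bigl\{u\in\kk:\ \pi(u)\in\bigoplus_{d\le0}\g_C^d\Bigr\}
\]
is a subalgebra of codimension one in $\kk$. Its elements have no components in the spaces $\g_\alpha$ with $\alpha\in\Delta_C^+\setminus\Delta_Z$.

\smallskip
\emph{Step 4: conclusion.} Carry out Steps 1--3 for each component $C$ of $J$ of infinite type in turn. There are at most $\kappa$ of them, by Step 2. Conjugation by $G_C$ preserves $\p_J^-$ and does not change the components of its elements in the root spaces of the other components of $J$. At the end, $\s\cap\bigcap_C\kk_C$ lies in $\p^-_{J'}$, where $J'$ is obtained from $J$ by replacing each $C$ with the corresponding $Z$. The set $J'$ is of finite type.
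\end{proof}

\subsection{Subalgebras of codimension one}

\begin{lem}\label{lem_lie}
Suppose a Lie algebra $\kk$ is generated by copies of $\sll_2$ that act locally finitely on $\kk$. Then every subalgebra of codimension one in $\kk$ contains an ideal $\mathfrak i$ of $\kk$ with $\kk/\mathfrak i\simeq\sll_2$.
\end{lem}

\begin{proof}
Let $\kk_{(0)}$ be the subalgebra. Put $\kk_{(-1)}=\kk$ and
\[
\kk_{(n+1)}=\{y\in\kk_{(n)}:[\kk,y]\subset\kk_{(n)}\},\qquad n\ge0 .
\]
The intersection $\mathfrak i$ of these spaces is an ideal. The associated graded Lie algebra is a graded subalgebra of $\bigoplus_{n\ge-1}\C\,t^{n+1}\partial_t$ containing $\partial_t$; see \cite{GS64}.

One of the generating copies $\mathfrak a$ of $\sll_2$ is not contained in $\kk_{(0)}$, so $\mathfrak a\cap\mathfrak i=0$. The leading terms of $\mathfrak a$ span a three-dimensional subalgebra containing $\partial_t$. Hence they span $\partial_t$, $t\partial_t$, $t^2\partial_t$. We have $[t^2\partial_t,t^{n+1}\partial_t]=(n-1)t^{n+2}\partial_t$. So an element with leading term $t^{n+1}\partial_t$, $n\ge2$, would generate an infinite-dimensional $\mathfrak a$-module. Thus $\kk_{(2)}=\mathfrak i$ and $\kk/\mathfrak i\simeq\mathfrak a$.
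\end{proof}

\begin{corol}\label{cor_km}
If a generalized Cartan matrix $B$ has no component of type $A_1$ or $A_1^{(1)}$, then $\g'(B)$ has no subalgebra of codimension one.
\end{corol}

\begin{proof}
By Lemma \ref{lem_lie} it suffices to exclude a surjection onto $\sll_2$, and we may assume that $B$ is indecomposable. If a surjection killed one triple $e_i,\alpha_i^\vee,f_i$, it would kill the adjacent triples, and hence all of them. So it maps every triple onto a basis. For $i\ne j$ the images of $e_i$ and $f_j$ commute, so they are proportional. If there were three distinct indices $i,j,k$, then the images of $e_i,f_k,e_j,f_i$ would all be proportional, which is impossible. If there are two indices, then $b_{12}=b_{21}=-2$. So $B$ is of type $A_1$ or $A_1^{(1)}$.
\end{proof}

\section{Classification theorems}

\begin{defn}
A subalgebra of $\g$ is \emph{bounded} if it lies in a positive parabolic subalgebra of finite type and in a negative one.
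\end{defn}

Recall that $\g=\g(A)$ is an arbitrary symmetrizable Kac--Moody algebra. Our results are as follows.

\begin{thm}\label{thm_finite}
Let $\kk$ be a complex Lie algebra without subalgebras of codimension one, and let $\varphi:\kk\to\g$ be a homomorphism. If a finite-dimensional subalgebra $\s\subset\kk$ acts locally finitely on $\kk$, then $\varphi(\s)$ is bounded and acts locally finitely on $\g$. In particular, $\varphi$ takes $\ad$-locally finite elements to $\ad$-locally finite elements.
\end{thm}

\begin{thm}\label{thm_semisimple}
Every finite-dimensional semisimple subalgebra of $\g$ is a direct sum of ideals $\s'\oplus\s''$, where $\s'$ is conjugate to a subalgebra of some $\g_J$ of finite type and $\s''$ is a sum of at most $2\kappa$ copies of $\sll_2$. In particular, a semisimple subalgebra without ideals of type $A_1$ is conjugate to a subalgebra of some $\g_J$ of finite type.
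\end{thm}

\begin{thm}\label{thm_hom}
Let $B$ be a generalized Cartan matrix without components of type $A_1$ or $A_1^{(1)}$, and let $\varphi:\g'(B)\to\g$ be a homomorphism.
\begin{enumerate}
\item[(1)] Every integrable $\g'(A)$-module is integrable over $\g'(B)$, and $\varphi$ integrates to a homomorphism $\mathcal G(B)\to\mathcal G(A)$ of Kac--Moody groups.
\item[(2)] Some conjugate $\psi$ of $\varphi$ maps the Cartan subalgebra $\h'(B)$ into $\h$.
\item[(3)] For every $w\in W(B)$ there is a $w'\in W$ such that $\psi(wh)=w'\psi(h)$ for all $h\in\h'(B)$.
\end{enumerate}
\end{thm}

Examples \ref{ex_imaginary} and \ref{ex_jordan} show that the exceptions in Theorems \ref{thm_semisimple} and \ref{thm_hom} cannot be dropped.

\subsection{Proof of Theorem \ref{thm_finite}}

We need the following standard properties of bounded subalgebras.

\stat{4.1.A} \emph{A bounded subalgebra acts locally finitely on $\g$. If it is semisimple, then it is conjugate to a subalgebra of some $\g_J$ of finite type.}

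\begin{proof}
By the Birkhoff decomposition we may assume that the subalgebra lies in $\q=\p_J^-\cap\dot w\p_{J'}^+$, where $J$ and $J'$ are of finite type. A root of $\q$ either lies in $\Delta_J\cup w\Delta_{J'}$ or is a negative root made positive by $w^{-1}$. So $\q$ is spanned by $\h$ and finitely many real root vectors. By the Poincar\'e--Birkhoff--Witt theorem it acts locally finitely.

The algebra $\q$ is the semidirect sum of the reductive algebra $\lv_J\cap\dot w\lv_{J'}$ and a nilpotent ideal $\mathfrak u$ spanned by real root vectors. The group $\exp(\ad\mathfrak u)$ is generated by exponentials of these vectors, so it lies in $G$. By Malcev's theorem it conjugates every semisimple subalgebra of $\q$ into $[\lv_J,\lv_J]=\g_J$.
\end{proof}

The algebra $\varphi(\kk)$ has no subalgebra of codimension one. It is perfect, because any hyperplane containing its derived algebra would be a subalgebra. Apply the Codimension Lemma to $\varphi(\s)\subset\varphi(\kk)$. For each sign we must have $n=0$, so $\varphi(\s)$ is bounded. The theorem follows from 4.1.A. For its last statement, take $\s$ of dimension one. \qed

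\subsection{Proof of Theorem \ref{thm_semisimple}}

Let $\s$ be the subalgebra. Apply the Codimension Lemma with $\kk=\s$ for both signs. We get at most $2\kappa$ subalgebras of codimension one whose intersection is bounded. By Lemma \ref{lem_lie}, each of them contains all simple ideals of $\s$ except one, which is isomorphic to $\sll_2$. Let $\s''$ be the sum of these exceptional ideals, and let $\s'$ be the sum of the others. Then $\s'$ is bounded, and 4.1.A applies. \qed

\subsection{Proof of Theorem \ref{thm_hom}}

The algebra $\g'(B)$ is perfect, so $\varphi$ takes values in $\g'(A)$. Every real root vector $u$ of $\g'(B)$ is a nilpotent element of a copy of $\sll_2$ that acts locally finitely on $\g'(B)$. By Corollary \ref{cor_km}, Theorem \ref{thm_finite} and 4.1.A, the image of this copy is conjugate into some $\g_J$ of finite type. Hence $\varphi(u)$ is conjugate to an element of $\n^+\cap\g_J$. It follows that $\varphi(u)$ acts locally nilpotently on every integrable $\g'(A)$-module, and that one element of $\mathcal G(A)$ acts as $\exp\varphi(u)$ on all these modules.

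A product of exponentials $\exp u$ that is trivial in $\mathcal G(B)$ acts trivially on all integrable $\g'(B)$-modules. So the corresponding product of the elements $\exp\varphi(u)$ acts trivially on all integrable $\g'(A)$-modules, that is, it is trivial in $\mathcal G(A)$. This proves (1).

By (1), the images of the simple coroots are $\ad$-diagonalizable on $\g$. They commute, so (2) follows from Proposition \ref{A_conj}.

It suffices to prove (3) for a simple reflection $w=s_i$. The element
\[
n=\exp(\ad\psi(e_i))\exp(-\ad\psi(f_i))\exp(\ad\psi(e_i))
\]
of $G$ satisfies $n\psi(h)=\psi(s_ih)$. Write $n=b'\dot w'b$ with $b,b'\in B^+$. Then $\dot w'b\,\psi(h)=b'^{-1}\psi(s_ih)$. Elements of $B^+$ move a vector of $\h$ only by a vector of $\n^+$. Comparing the components in $\h$, we get $w'\psi(h)=\psi(s_ih)$. \qed

\subsection{Description of conjugacy classes}

Let $\s$ be a finite-dimensional semisimple Lie algebra, and let $J$ be of finite type. We call a homomorphism $\s\to\g_J$ \emph{irreducible} if its image lies in no proper parabolic subalgebra of $\g_J$.

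\begin{thm}\label{thm_classes}
If $\s$ has no ideal of type $A_1$, then every homomorphism $\s\to\g$ is conjugate to an irreducible homomorphism $\s\to\g_J$ with $J$ of finite type. Two irreducible homomorphisms $\varphi:\s\to\g_J$ and $\varphi':\s\to\g_{J'}$ are conjugate in $\g$ if and only if there is a $w\in W$ such that $w\Delta_J=\Delta_{J'}$ and $\dot w\varphi$ differs from $\varphi'$ by an inner automorphism of $\g_{J'}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm_semisimple}, some conjugate of the homomorphism takes values in a $\g_J$ of finite type. Choose $J$ minimal. A semisimple subalgebra of a parabolic subalgebra of $\g_J$ is conjugate into a Levi factor, so the homomorphism is irreducible.

The condition for conjugacy is clearly sufficient. Conversely, let $\varphi'=b'\dot wb\varphi$ with $b,b'\in B^+$. Let $\pr_J$ be the projection of $\g$ onto $\lv_J$ along the remaining root spaces. Its restriction to $\p_J^+$ is a homomorphism. The homomorphism $\chi=b\varphi$ takes values in $\p_J^+\cap\dot w^{-1}\p_{J'}^+$, and $\pr_J\chi$ differs from $\varphi$ by an inner automorphism of $\g_J$. Its image lies in the parabolic subalgebra $\g_J\cap\dot w^{-1}\p_{J'}^+$ of $\g_J$. By irreducibility this subalgebra is all of $\g_J$, so $w\Delta_J\subset\Delta_{J'}$. By symmetry $w\Delta_J=\Delta_{J'}$. Therefore
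\[
\dot w\pr_J\chi=\pr_{J'}\dot w\chi=\pr_{J'}b'^{-1}\varphi' ,
\]
and the last homomorphism differs from $\varphi'$ by an inner automorphism of $\g_{J'}$.
\end{proof}

Each $\g_J$ of finite type has finitely many conjugacy classes of semisimple subalgebras \cite{Ric67}. Hence:

\begin{corol}\label{cor_finite}
The semisimple subalgebras of $\g$ without ideals of type $A_1$ form finitely many conjugacy classes.
\end{corol}

\subsection{Order between conjugacy classes}

For two classes as in Corollary \ref{cor_finite}, write $\mathcal C_1\prec\mathcal C_2$ if a member of $\mathcal C_1$ is contained in a member of $\mathcal C_2$. By Theorem \ref{thm_semisimple}, the larger member can be moved into some $\g_J$ of finite type. So $\mathcal C_1\prec\mathcal C_2$ if and only if the two classes have nested representatives inside one such $\g_J$.

The ordered set of classes is therefore glued from the corresponding ordered sets of the finite-dimensional algebras $\g_J$, and Theorem \ref{thm_classes} specifies the identifications. The pieces are described in \cite{Mal44} and \cite{Dyn52}. For regular subalgebras in types $ADE$, they and their order can be read from the enhanced Dynkin diagrams of \cite{DM10}. The elements of $W$ that carry one $\Delta_J$ to another are described in \cite{Deo82}.

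\begin{example}
The maximal subdiagrams of finite type in $E_{10}$ are
\begin{gather*}
E_8+A_1,\quad E_7+A_2,\quad E_6+A_3,\quad D_5+A_4,\quad A_5+A_4,\\
A_6+A_2+A_1,\quad A_8+A_1,\quad A_9,\quad D_9 .
\end{gather*}
Every semisimple subalgebra of $E_{10}$ without ideals of type $A_1$ is conjugate into one of these nine algebras. Each of their simple ideals embeds into $A_9$, $D_9$ or $E_8$. Hence a simple Lie algebra of rank at least two embeds into $E_{10}$ if and only if it embeds into one of these three. For instance, $E_{10}$ contains no copy of $\sll_{11}$ or $\mathfrak{so}_{19}$.
\end{example}

\appendix
\section{Appendix}

\subsection{Basic facts}

We follow \cite{Kac90}. The algebra $\g=\g(A)=\n^-\oplus\h\oplus\n^+$ has Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and coroots $\alpha_i^\vee$ $(i\in I)$, root system $\Delta$ and Weyl group $W$. The derived algebra is $\g'(A)$, and $\h'(A)$ is the span of the coroots. We fix a real form $\h_\R$ of $\h$ and a standard invariant form, for which the numbers $(\alpha_i|\alpha_j)$ are rational and $(\alpha_i|\alpha_i)>0$. For $\beta\in\h^*$, the vector $\beta^\sharp\in\h$ is defined by $(\beta^\sharp|h)=\beta(h)$. We have $[u,v]=(u|v)\alpha^\sharp$ for $u\in\g_\alpha$ and $v\in\g_{-\alpha}$.

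For $J\subset I$, the subalgebra $\g_J$ is generated by $e_j,f_j$, $j\in J$. Its roots form $\Delta_J$, and its Weyl group is $W_J$. We put $\lv_J=\h+\g_J$ and $\p_J^\pm=\lv_J+\n^\pm$. The set $J$ is \emph{of finite type} if $\dim\g_J<\infty$. A conjugate of $\p_J^\pm$ is then a \emph{positive}, respectively \emph{negative}, \emph{parabolic subalgebra of finite type}.

Conjugacy always refers to the group $G$ generated by the automorphisms $\exp(\ad u)$, where $u$ is an element of $\h$ or a real root vector. The subgroup $B^\pm$ is generated by those with $u\in\h+\n^\pm$, and $G_J$ is generated by the exponentials of the real root vectors in $\g_J$. A lift of $w\in W$ to $G$ is denoted by $\dot w$.

A $\g'(A)$-module is \emph{integrable} if all $e_i,f_i$ act on it locally nilpotently. The \emph{Kac--Moody group} $\mathcal G(A)$ is the free product of the additive groups of the real root spaces, divided by the subgroup that acts trivially on all integrable modules \cite{PK83}. A subalgebra acts \emph{locally finitely} on a module if every vector lies in a finite-dimensional invariant subspace.

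\begin{prop}\label{A_form}
Let $u\mapsto u^*$ be the antilinear anti-automorphism that fixes $\h_\R$ and interchanges $e_i$ and $f_i$. The form $\langle u,v\rangle=(u|v^*)$ is Hermitian, and $\ad u^*$ is adjoint to $\ad u$. The spaces $\h$ and $\g_\alpha$, $\alpha\in\Delta$, are mutually orthogonal. The form is positive definite on each $\g_\alpha$ and on each $\g_J$ of finite type \textup{(\cite{KP84}, \cite[Theorem 11.7]{Kac90})}.
\end{prop}

\begin{prop}\label{A_imag}
Let $C\subset I$ be connected and not of finite type. The set of positive imaginary roots in $\Delta_C$ is infinite and $W_C$-invariant. In affine type it consists of the positive integral multiples of a root $\delta$, which has support $C$ and is orthogonal to $\Delta_C$. In indefinite type it contains a root $\alpha$ with support $C$ and with $(\alpha|\alpha_i)<0$ for all $i\in C$. If $\beta$ is a real combination of the $\alpha_i$, $i\in C$, and $(\beta|\alpha_i)\le0$ for all $i\in C$, then $w\beta-\beta$ has nonnegative coefficients for every $w\in W_C$ \textup{(\cite[\S3.12 and Chapter 5]{Kac90})}.
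\end{prop}

\begin{prop}\label{A_levi}
If $Z$ is of finite type, then $\g$ is a sum of finite-dimensional $\lv_Z$-modules, and only finitely many roots have prescribed coefficients outside $Z$.
\end{prop}

The first statement holds because $\g$ is integrable. The second follows because the sum of the $\g_\alpha$, $\alpha\in\Delta^+\setminus\Delta_Z$, is generated as a Lie algebra by the finite-dimensional $\lv_Z$-modules generated by the $e_i$, $i\notin Z$.

\begin{prop}\label{A_affine}
If $C$ is of affine type, then the center of $\g_C$ is $\C\delta^\sharp$. The quotient of $\g_C$ by its center has trivial center and embeds into $\mathfrak a\otimes\C[t,t^{-1}]$ for a finite-dimensional simple algebra $\mathfrak a$. The Hermitian form induces a positive definite form on this quotient \textup{(\cite[Theorems 7.4, 8.3 and 11.7]{Kac90})}.
\end{prop}

\begin{prop}\label{A_bruhat}
The group $G$ has the Bruhat decomposition $G=\bigcup_wB^+\dot wB^+$ and the Birkhoff decomposition $G=\bigcup_wB^-\dot wB^+$ \textup{(\cite{PK83})}.
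\end{prop}

\begin{prop}\label{A_conj}
Every $\ad$-diagonalizable subalgebra of $\g$ is conjugate to a subalgebra of $\h$ \textup{(\cite{PK83})}.
\end{prop}

\subsection{Notation Index}

\begin{flushleft}
$C$: a component of $J$ of affine or indefinite type\\
$C^\perp$: the set of $i\in I\setminus C$ not adjacent to $C$\\
$K$: the set $C\cup C^\perp$\\
$E$: the real span of the $\alpha_i$, $i\in C$\\
$\supp\beta$: the set of $i$ at which $\beta$ has a nonzero coefficient\\
$D(g,\lambda)$: the degree of $g\s$ with respect to $\lambda$\\
$\Theta$: the barrier function\\
$\nu$: the negative of the differential of $\Theta$ at $\lambda$\\
$Z$: the set of $i\in C$ with $\lambda_i=0$\\
$r$: the degree of $\s$ in the optimal grading\\
$x$, $z$: the tuple of leading terms of $\s$ and its balanced degeneration\\
$\bar\beta$: the average of $\beta$ over $W_Z$\\
$y_\beta$, $y_{[a]}$: the components of $y$ at a root and at a restricted root\\
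$\kappa$: the largest number of indefinite components in a subset of $I$
\end{flushleft}

\end{document}
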